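\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\nJ}[1]{\lVert #1\rVert_{\cJ}}
\newcommand{\CNJ}{\textup{(CN$_{\cJ}$)}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
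\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Off-diagonal corners of equal rank or equal norm]{Operators whose off-diagonal corners have equal rank or equal unitarily invariant norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every unitarily invariant norm, we determine the operators $T$ on a separable Hilbert space such that $PT(I-P)$ and $(I-P)TP$ have the same norm for all orthogonal projections $P$. For the Hilbert--Schmidt norm, they are the normal operators whose spectrum has area zero and connected complement. We also show that the two corners always have the same rank if and only if $T=\lambda I+\mu X$ with $X$ hermitian or a reductive unitary. This answers a question of Livshits, MacDonald, Marcoux and Radjavi.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $\cH$ is a separable complex Hilbert space and all projections are orthogonal. The \textbf{off-diagonal corners} of $T\in\cB(\cH)$ relative to a projection $P$ are $PTP^\perp$ and $P^\perp TP$, where $P^\perp=I-P$. One calls $T$ \textbf{reductive} if neither corner can vanish without the other. Much of the interest in this notion comes from the theorem of Dyer, Pedersen and Porcelli~\cite{DPP}, which recasts the invariant subspace problem as the question of whether reductive operators must be normal.

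Livshits, MacDonald, Marcoux and Radjavi~\cite{LMMR} studied two stronger conditions. An operator has \textbf{property (CN)} if its two corners have the same operator norm for every $P$, and \textbf{property (CR)} if they have the same rank for every $P$. They characterized both properties in finite dimensions, and property (CN) in infinite dimensions \cite[Theorems 3.15 and 4.13]{LMMR}. For property (CR) in infinite dimensions they found a necessary condition: $T=\lambda I+\mu X$, with $X$ hermitian or a reductive unitary \cite[Theorem 5.8]{LMMR}. They asked whether it is sufficient \cite[\S5.10]{LMMR}. They confirmed this for unitaries whose spectrum is not the whole circle and, using work of Wu and Takahashi~\cite{WT}, for diagonal unitaries.

In related work, Bhatia and Choi~\cite{BC} compared the norms of the corners of a normal matrix. Marcoux, Radjavi and Zhang~\cite{MRZ} found the pairs of ranks that occur as the normal operator varies, and also examined the corners of compact normal operators.

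We shall answer the question about property (CR), and extend the classification of property (CN) from the operator norm to all of the following norms.

\begin{defn}\label{def}
A \textbf{unitarily invariant norm} is a complete norm $\nJ{\cdot}$ on a non-zero two-sided ideal $\cJ$ of $\cB(\ell^2)$, possibly the whole algebra, such that $\nJ{XYZ}\le\|X\|\,\nJ{Y}\,\|Z\|$, and $\nJ{Y}=\|Y\|$ when $Y$ has rank one. We put $\nJ{Y}=\infty$ for $Y\notin\cJ$. An operator $T\in\cB(\cH)$ has \textbf{property \CNJ} if
\[
\nJ{PTP^\perp}=\nJ{P^\perp TP}\quad\text{for every projection }P\in\cB(\cH).
\]
\end{defn}

The classification is given in Theorem~\ref{thm:matrix} for matrices, in Theorem~\ref{thm:main} for all norms but one in infinite dimensions, and in Theorem~\ref{thm:HS} for the remaining norm, that of Hilbert and Schmidt. Property (CR) is settled in Theorem~\ref{thm:CR}, and Theorem~\ref{thm:gap} gives the sharp bound on the difference between the two ranks for an arbitrary unitary.

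For the rank and the Schatten (quasi-)norms $\|\cdot\|_p$ on an infinite-dimensional space, the outcome is as follows. The last line is the theorem of \cite{LMMR}.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{0.62\textwidth}}
Size of a corner & The corners of $T$ always have equal size if and only if\\ \hline
rank, or $0<p\le1$ & $T=\lambda I+\mu X$, with $X$ hermitian or a reductive unitary\\
$1<p<\infty$, $p\ne2$ & $T=\lambda I+\mu X$, with $X$ hermitian or a unitary whose spectrum is not the whole circle\\
$p=2$ & $T$ is normal, and $\sigma(T)$ has area zero and connected complement\\
$p=\infty$ & $T=\lambda I+\mu X$, with $X$ hermitian or a unitary whose essential spectrum lies in a closed half-circle
\end{tabular}
\end{center}
\medskip

For general norms there is one further family, consisting of certain normal finite-rank perturbations of scalars (see Example~\ref{eg}).

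Three of our tools are adapted from earlier work. The passage from corners to Schur products in Lemma~\ref{lem:schur} is an infinitesimal form of \cite[Lemma 2.2]{MRZ}. Proposition~\ref{prop:trace} is a one-sided version of a theorem of Asch, Bourget and Joye \cite[Theorem 2.1]{ABJ}, which covers the case where both corners are of trace class; see also Carey~\cite{Car} on trace-class perturbations of isometries. The sufficiency half of Theorem~\ref{thm:HS} follows the method of Berger and Shaw~\cite{BS} as developed by Voiculescu~\cite{V80}.

\subsection{}\label{notation}
We write $\bbT$ for the unit circle, $\sigma_e(T)$ for the essential spectrum, $\cC_p$ for the Schatten classes, $\simeq$ for unitary equivalence, and $X^{(d)}$ for the direct sum of $d$ copies of $X$. As in \cite{LMMR}, a set is \textbf{circlinear} if it lies on a circle or a line. Four distinct points are circlinear exactly when their cross-ratio is real.

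Let $W$ be the bilateral shift, $We_n=e_{n+1}$. For a unitary $U$, let $m(U)$ be the largest $d\in\{0,1,\dots,\infty\}$ such that $W^{(d)}$ is unitarily equivalent to a direct summand of $U$. By multiplicity theory, $m(U)$ is the essential infimum over $\bbT$ of the multiplicity function of the absolutely continuous part of $U$. By the Wold decomposition, $U$ is reductive if and only if $m(U)=0$. Equivalently, arc length is not absolutely continuous with respect to the spectral measure of $U$~\cite{Wer}.

\section{Preliminary results}

\subsection{}\label{norms}
We use some standard facts about unitarily invariant norms (see \cite[Chapter III]{GK}). The number $\nJ{Y}=\nJ{Y^*}$ depends only on the unitary equivalence class of $Y^*Y$ on $(\ker Y)^\perp$. It is therefore defined for operators between any two separable spaces, matrices included. Every normalized unitarily invariant norm on $\bbM_n=\bbM_n(\bbC)$ arises in this way. We have $\|Y\|\le\nJ{Y}\le\|Y\|_1$. Either $\cJ$ consists of compact operators, or $\cJ=\cB(\ell^2)$ and the norm is equivalent to the operator norm.

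Completeness and the inequality $\nJ{YF}\le\nJ{Y}$, for finite-rank projections $F$, yield two more facts. If $\nJ{\cdot}$ is equivalent to $\|\cdot\|_1$ on the finite-rank operators, then $\cJ=\cC_1$. If it equals $\|\cdot\|_2$ on the finite-rank operators, then it equals $\|\cdot\|_2$ everywhere.

\begin{prop}\label{prop:basic}\mbox{}
\begin{enumerate}
\item[(a)] Hermitian operators have property \CNJ. If $T$ has the property, so do $\lambda I+\mu T$ and all direct summands of $T$.
\item[(b)] An operator with property \CNJ{} is reductive and normal.
\item[(c)] If each $T_j$ has property \CNJ{} and $\nJ{T-T_j}\to0$, then $T$ has the property.
\item[(d)] If $N$ is normal and $Q$ is a finite-rank projection, then $\|QNQ^\perp\|_2=\|Q^\perp NQ\|_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (a) and (c), and reductivity in (b), are immediate. For any $T$ and any finite-rank projection $Q$,
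\[
\|QTQ^\perp\|_2^2=\|T^*Q\|_2^2-\|QTQ\|_2^2,\qquad \|Q^\perp TQ\|_2^2=\|TQ\|_2^2-\|QTQ\|_2^2 .
\]
This proves (d). If $T$ has property \CNJ, taking $Q$ of rank one gives $\|T^*e\|=\|Te\|$ for all $e$, as in \cite[Proposition 4.2]{LMMR}. So $T$ is normal.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $N$ be a normal operator with property \CNJ, and let $(d_i)$ be a finite or infinite sequence in $\sigma(N)$. Suppose that only finitely many terms lie outside $\sigma_e(N)$, and that each of these values occurs no more often than its multiplicity as an eigenvalue of $N$. Then $D=\diag(d_i)$ has property \CNJ.
\end{lem}

\begin{proof}
Let $\eps>0$. There are orthonormal vectors $f_i$ with
\[
\|(N-d_i)f_i\|=\|(N-d_i)^*f_i\|\le2^{-i}\eps .
\]
Indeed, first take eigenvectors for the terms outside $\sigma_e(N)$. Then choose the other $f_i$ inductively in the infinite-dimensional spectral subspaces of small discs about the $d_i$.

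The isometry $V:e_i\mapsto f_i$ satisfies $\|NV-VD\|_1\le\eps$ and $\|N^*V-VD^*\|_1\le\eps$. Given a projection $Q$, put $P=VQV^*$. Since $P^\perp V=VQ^\perp$,
\[
P^\perp NP=VQ^\perp DQV^*+P^\perp(NV-VD)QV^*,
\]
and likewise for $N^*$ and $D^*$. Hence the norms of the two corners of $D$ relative to $Q$ are either both infinite or differ by at most $2\eps$.
\end{proof}

\subsection{}\label{tools}
We shall need three classical perturbation theorems.
\begin{itemize}
\item (Kuroda~\cite{Kur}) If $\nJ{\cdot}$ is not equivalent to the trace norm on the finite-rank operators, then for every hermitian $H$ there are diagonalizable hermitian operators $H_j$ with $\nJ{H-H_j}\to0$.
\item (Voiculescu~\cite{V79}) For every normal $M$ there are diagonalizable normal operators $D_j$ with $\|M-D_j\|_2\to0$.
\item (Birman--Krein~\cite{BK}) Two unitaries whose difference is of trace class have unitarily equivalent absolutely continuous parts.
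\end{itemize}
In Voiculescu's theorem we may take the eigenvalues of $D_j$ in $\sigma(M)$. Indeed, if $D_je=de$ and $\|e\|=1$, then $\dist(d,\sigma(M))\le\|(M-D_j)e\|$. So moving each eigenvalue to a nearest point of $\sigma(M)$ changes $D_j$ by at most $\|M-D_j\|_2$ in the Hilbert--Schmidt norm.

\begin{rem}\label{rem:ab}
Let $U=\left[\begin{smallmatrix}A&B\\C&*\end{smallmatrix}\right]$ be unitary, relative to $P\cH\oplus P^\perp\cH$, and put
\[
a=\dim\ker A,\qquad b=\dim\ker A^*.
\]
We have $C^*C=I-A^*A$ and $BB^*=I-AA^*$. By the polar decomposition of $A$, there is a positive operator $R$ such that
\begin{equation}\label{eq:ab}
C^*C\simeq I_a\oplus R,\qquad BB^*\simeq I_b\oplus R .
\end{equation}
Thus if $a=b$, the two corners agree in rank and in every unitarily invariant norm. This always happens in finite dimensions. (Compare \cite[Remark 2.4]{LMMR}.) We keep this notation whenever a unitary and a projection are given.
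\end{rem}

\section{The finite-dimensional setting}

\subsection{}\label{euclid}
Call $\nJ{\cdot}$ \textbf{Euclidean on $\bbM_k$} if it agrees there with $\|\cdot\|_2$. Call it \textbf{determinantal on $\bbM_k$} if, for $Y\in\bbM_k$, the number $\nJ{Y}$ depends only on $\|Y\|_2$ and $|\det Y|$. A norm that is determinantal on $\bbM_k$ is Euclidean on $\bbM_{k-1}$, as one sees by comparing $Y\oplus0$ with a matrix of rank one.

For $x\in[0,\infty)^k$, put
\[
\Psi(x)=\nJ{\diag(\sqrt{x_1},\dots,\sqrt{x_k})}.
\]
This function is continuous and symmetric, and $\nJ{Y}$ is its value at the eigenvalues of $YY^*$.

In the next three lemmas, $D_1=\diag(\lambda_1,\dots,\lambda_k)$ and $D_2=\diag(\mu_1,\dots,\mu_k)$, and \emph{$D=D_1\oplus D_2$ is assumed to have property \CNJ}. Put
\[
\omega_{ij}=\overline{(\mu_i-\lambda_j)}\big/(\mu_i-\lambda_j),
\]
with $\omega_{ij}=1$ if $\mu_i=\lambda_j$. If the four points $\mu_i,\mu_{i'},\lambda_j,\lambda_{j'}$ are not circlinear, then
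\begin{equation}\label{eq:cross}
\frac{\omega_{ij}\,\omega_{i'j'}}{\omega_{ij'}\,\omega_{i'j}}\in\bbT\setminus\{1\},
\end{equation}
because this quotient is $\bar\chi/\chi$ for a cross-ratio $\chi$ of the four points.

\begin{lem}\label{lem:schur}
Let $Y=[y_{ij}]\in\bbM_k$ satisfy $y_{ij}=0$ whenever $\mu_i=\lambda_j$. Then $\widetilde Y=[\omega_{ij}y_{ij}]$ satisfies $\nJ{\widetilde Y}=\nJ{Y}$.
\end{lem}

\begin{proof}
Choose $X$ with $D_2X-XD_1=Y$. Then $D_2^*X-XD_1^*=\widetilde Y$. For $t>0$, put $E_t=(I+t^2X^*X)^{-1/2}$ and $F_t=(I+t^2XX^*)^{-1/2}$. The operators
\[
V_t=\begin{bmatrix}I\\tX\end{bmatrix}E_t,\qquad V_t'=\begin{bmatrix}-tX^*\\I\end{bmatrix}F_t
\]
are isometries onto orthogonally complementary subspaces, and
\[
V_t'^*DV_t=tF_tYE_t,\qquad V_t'^*D^*V_t=tF_t\widetilde YE_t .
\]
These two matrices have the same norm, by property \CNJ. Divide by $t$ and let $t\to0$.
\end{proof}

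\begin{lem}\label{lem:euclid}
Suppose that $k\ge2$, that $\lambda_i\ne\mu_i$ for all $i$, and that $\lambda_1,\lambda_2,\mu_1,\mu_2$ are not circlinear. Then $\nJ{\cdot}$ is Euclidean on $\bbM_k$.
\end{lem}

\begin{proof}
Partition $[0,\infty)^k$ into compact classes according to the values of $\sum x_i$ and $\Psi(x)$. Let $x$ maximize $\sum x_i^2$ in its class. It suffices to show that $x$ has at most one non-zero coordinate, for then $\Psi=(\sum x_i)^{1/2}$ on that class.

Otherwise we may assume that $x_1x_2>0$. Apply Lemma~\ref{lem:schur} to
\[
Y=\frac1{\sqrt2}\begin{bmatrix}\sqrt{x_1}&\sqrt{x_2}\\ \sqrt{x_1}&-\sqrt{x_2}\end{bmatrix}\oplus\diag(\sqrt{x_3},\dots,\sqrt{x_k}),
\]
for which $Y^*Y=\diag(x_i)$. Multiplying $\widetilde Y$ on both sides by suitable diagonal unitaries gives the matrix obtained from $Y$ by multiplying the $(2,2)$ entry by $\omega=\omega_{11}\omega_{22}/(\omega_{12}\omega_{21})$. By \eqref{eq:cross}, $\omega\ne1$. The squared singular values $x_1',x_2'$ of the new $2\times2$ block satisfy
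\[
x_1'+x_2'=x_1+x_2,\qquad x_1'x_2'=\tfrac14|1+\omega|^2x_1x_2<x_1x_2 .
\]
So $(x_1',x_2',x_3,\dots,x_k)$ lies in the class of $x$ and has a larger sum of squares, a contradiction.
\end{proof}

\begin{lem}\label{lem:det}
Suppose that $k\ge3$, that
\[
(\lambda_j)=(\alpha,0,0,\dots,0),\qquad(\mu_i)=(0,\beta,\gamma,\mu_4,\dots,\mu_k),
\]
where $\mu_4,\dots,\mu_k\ne0$, and that $0,\alpha,\beta,\gamma$ are not circlinear. Then $\nJ{\cdot}$ is determinantal on $\bbM_k$.
\end{lem}

\begin{proof}
This time, form classes according to the values of $\sum x_i$, $\prod x_i$ and $\Psi(x)$. Let $x$ maximize $\sum x_i^2$ in its class. We claim that no three coordinates of $x$ can be labelled so that $x_1<x_2\le x_3$.

Suppose that they can. Let $G=[g_{ij}]$ be the real symmetric matrix with eigenvalues $x_1,x_2,x_3$ and corresponding eigenvectors $(1,1,1)$, $(2,-1,-1)$, $(0,1,-1)$. Then
\[
g_{12}=g_{13}=\frac{x_1-x_2}3<0,\qquad g_{23}=\frac{x_1}3+\frac{x_2}6-\frac{x_3}2<0 .
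\]
Write $G=ZZ^*$ with $Z=[z_{ij}]$ real and lower triangular, and put
\[
t=z_{21}z_{31}=g_{12}g_{13}/g_{11}>0,\qquad w=z_{22}z_{32}=g_{23}-t<0 .
\]
Lemma~\ref{lem:schur} applies to $Y=Z\oplus\diag(\sqrt{x_4},\dots,\sqrt{x_k})$. Diagonal unitaries on the left and right remove all the factors $\omega_{ij}$ from $\widetilde Y$, except for a factor $\omega=\omega_{31}\omega_{22}/(\omega_{21}\omega_{32})$ in position $(3,1)$. By \eqref{eq:cross}, $\omega\ne1$.

Let $Z'$ be $Z$ with $z_{31}$ replaced by $\omega z_{31}$, and let $G'=Z'Z'^*$. The matrices $G$ and $G'$ have the same diagonal and the same determinant. Their $(1,2)$ and $(1,3)$ entries have the same moduli. However,
\[
|g'_{32}|^2-|g_{32}|^2=|\omega t+w|^2-(t+w)^2=2tw(\re\omega-1)>0,
\]
so $\tr G'^2>\tr G^2$. Replacing $x_1,x_2,x_3$ by the eigenvalues of $G'$ therefore preserves the class and increases the sum of squares. This proves the claim.

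It follows that, up to order, $x=(s,\dots,s,c-(k-1)s)$, where $c=\sum x_i$ and $0\le s\le c/k$. The product $s^{k-1}(c-(k-1)s)$ is strictly increasing on $[0,c/k]$. Hence $x$, and with it the value of $\Psi$ on the class, is determined by the sum and the product.
\end{proof}

The next result holds in any dimension.

\begin{prop}\label{prop:finrank}
Let $T\in\cB(\cH)$ be normal, and suppose that $r=\rank(T-\lambda I)$ satisfies $1\le r<\infty$.
\begin{enumerate}
\item[(a)] If $\nJ{\cdot}$ is determinantal on $\bbM_r$, then $T$ has property \CNJ.
\item[(b)] The converse holds if $\dim\cH\ge2r$ and $\sigma(T)$ is not circlinear.
\end{enumerate}
\end{prop}

\begin{proof}
We may take $\lambda=0$.

(a) Write $T=VNV^*$, with $V:\bbC^r\to\cH$ an isometry and $N\in\bbM_r$ normal. Given $P$, put $G=V^*PV$. By the polar decompositions of $PV$ and $P^\perp V$, the corners of $T$ have the same non-zero singular values as
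\[
G^{1/2}N(I-G)^{1/2}\quad\text{and}\quad(I-G)^{1/2}NG^{1/2}.
\]
These matrices have equal determinants. Since $N$ is normal, both have squared Hilbert--Schmidt norm $\tr(GN^*N)-\tr(GNGN^*)$.

(b) Choose eigenvalues $\alpha,\beta,\gamma$ such that $0,\alpha,\beta,\gamma$ are not circlinear. Extend them to a list $\alpha,\beta,\gamma,\mu_4,\dots,\mu_r$ of all the non-zero eigenvalues, with multiplicity. As $\dim\ker T\ge r$, the matrix $D$ of Lemma~\ref{lem:det}, with $k=r$, is a direct summand of $T$.
\end{proof}

\begin{thm}\label{thm:matrix}
Let $n\ge2$. A matrix $T\in\bbM_n$ has property \CNJ{} if and only if it is normal and one of the following holds.
\begin{enumerate}
\item[(i)] The spectrum of $T$ is circlinear.
\item[(ii)] The norm is Euclidean on $\bbM_{\lfloor n/2\rfloor}$.
\item[(iii)] For some $\lambda\in\bbC$, the norm is determinantal on $\bbM_r$, where $r=\rank(T-\lambda I)\ge1$.
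\end{enumerate}
\end{thm}

\begin{proof}
Condition (i) suffices by Proposition~\ref{prop:basic}(a) and Remark~\ref{rem:ab}. Condition (ii) suffices by Proposition~\ref{prop:basic}(d), since corners have rank at most $\lfloor n/2\rfloor$. Condition (iii) suffices by Proposition~\ref{prop:finrank}(a).

Conversely, let $T$ have the property, so that it is normal, and suppose that (i) fails. If some eigenvalue has multiplicity at least $n/2$, then Proposition~\ref{prop:finrank}(b) gives (iii). So assume that every multiplicity is at most $\lceil n/2\rceil-1$.

Let $\zeta_1,\zeta_2,\zeta_3$ be distinct eigenvalues with the three largest multiplicities, and let $\zeta_4$ be an eigenvalue off the circle or line through them. Delete one copy of each $\zeta_i$ from the list of eigenvalues, leaving $\ell=n-4$ terms. No value now occurs more than $\lceil\ell/2\rceil$ times. For the $\zeta_i$ this is clear. For any other eigenvalue, of multiplicity $m$ say, it follows from $\ell\ge3(m-1)+m\ge2m-1$.

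Arrange the remaining terms with equal values adjacent, and pair the $i$th with the $(i+\lceil\ell/2\rceil)$th for $i\le\lfloor\ell/2\rfloor$. Each pair has unequal entries. Together with $(\zeta_1,\zeta_2)$ and $(\zeta_3,\zeta_4)$, these pairs give a direct summand of $T$ to which Lemma~\ref{lem:euclid} applies with $k=\lfloor n/2\rfloor$. Thus (ii) holds.
\end{proof}

\begin{eg}\label{eg}
Case (iii) cannot be omitted. For $s\in\mathbb R^3\setminus\{0\}$, with Euclidean length $|s|$, put
\[
\Phi(s)=|s|+\eps\,(s_1s_2s_3)^2/|s|^5 .
\]
This function is homogeneous of degree one. For small $\eps>0$ its Hessian is positive definite on the tangent planes of the unit sphere, so $\Phi$ is a symmetric gauge function. Applying $\Phi$ to the three largest singular values gives a unitarily invariant norm that is determinantal, but not Euclidean, on $\bbM_3$. For this norm $\diag(1,2,i)\oplus0$ has property \CNJ, whatever the size of the zero summand, although $0,1,2,i$ are not circlinear.
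\end{eg}

\section{The infinite-dimensional setting -- property (CN$_{\cJ}$)}

\subsection{}
In this section $\dim\cH=\infty$. We begin with unitaries. By Remark~\ref{rem:ab}, the issue is whether $a$ and $b$ can differ. In the next result only one corner is assumed to be small, and $|a-b|$ may be infinite.

\begin{prop}\label{prop:trace}
Let $U$ be unitary and $P$ a projection. If at least one of the corners $B$ and $C$ is of trace class, then $\min(a,b)<\infty$ and $|a-b|\le m(U)$.
\end{prop}

\begin{proof}
Passing to $U^*$ interchanges $a$ and $b$, and $m(U^*)=m(U)$. So we may assume that $a\le b$. By \eqref{eq:ab}, $C$ is then of trace class and $a<\infty$. Put $\cM=P\cH$.

Since $a\le b$, we can write $A=A_0|A|$, where $A_0$ is an isometry on $\cM$ and $\dim(\cM\ominus A_0\cM)=b-a$. Since $0\le I-|A|\le I-A^*A=C^*C$, we have $A-A_0\in\cC_1$. Extend $A_0$ by zero on $\cM^\perp$. Then
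\[
K=A_0-UP\in\cC_1 .
\]
Let $E=A_0A_0^*$ be the projection onto $A_0\cM$. Because $(UP)^*UP^\perp=0$, we have $EUP^\perp=A_0K^*UP^\perp\in\cC_1$. Hence
\[
U_1=A_0+E^\perp UP^\perp
\]
is a trace-class perturbation of $U$. In particular, $U_1$ is Fredholm of index zero and $U_1^*U_1-I\in\cC_1$.

Now $U_1$ is the direct sum of the unitary $A_0:\cM\to E\cH$ and an operator $Y:\cM^\perp\to E^\perp\cH$. So $Y$ has index zero and $|Y|-I\in\cC_1$. Thus $Y=Y_0|Y|$ for a unitary $Y_0:\cM^\perp\to E^\perp\cH$, and $Y-Y_0\in\cC_1$.

The unitary $U_0=A_0\oplus Y_0$ on $\cH$ therefore satisfies $U-U_0\in\cC_1$. It leaves $\cM$ invariant, and $\cM\ominus U_0\cM$ is a wandering subspace of dimension $b-a$. Hence $W^{(b-a)}$ is a direct summand of the absolutely continuous part of $U_0$. By the Birman--Krein theorem, the same is true of $U$.
\end{proof}

\begin{thm}\label{thm:unitary}
Let $U\in\cB(\cH)$ be unitary.
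\begin{enumerate}
\item[(a)] If $\cJ=\cC_1$, then $U$ has property \CNJ{} if and only if $U$ is reductive.
\item[(b)] If $\cC_1\ne\cJ\ne\cB(\ell^2)$, then $U$ has property \CNJ{} if and only if $\sigma(U)\ne\bbT$.
\item[(c)] If $\cJ=\cB(\ell^2)$, then $U$ has property \CNJ{} if and only if $\sigma_e(U)$ lies in a closed half-circle.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Necessity is Proposition~\ref{prop:basic}(b). Let $U$ be reductive, so that $m(U)=0$. If neither corner is of trace class, both norms are infinite. Otherwise $a=b$ by Proposition~\ref{prop:trace}.

(b) Let $\sigma(U)\ne\bbT$. We may assume that one corner lies in $\cJ$, and is therefore compact. By Runge's theorem, $U^*$ is a norm limit of polynomials in $U$, so the other corner is compact too. Write $U=e^{iH}$ with $H$ hermitian in $C^*(U)$. Then $HP-PH$ is compact, so $A$ is a compact perturbation of the unitary $e^{iPHP}|_{P\cH}$. Hence $a=b$.

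Now suppose that $\sigma(U)=\bbT$ and that $U$ has the property. Then $\sigma_e(U)=\bbT$, and by Lemma~\ref{lem:transfer} every diagonalizable unitary has the property. Write $W=e^{iH}$ with $H$ hermitian. By \S\ref{norms}, Kuroda's theorem applies and provides diagonalizable hermitian $H_j$ with $\nJ{H-H_j}\to0$. The exponential series shows that $\nJ{W-e^{iH_j}}\to0$. So $W$ has property \CNJ. This is impossible, since $W$ is not reductive.

(c) Suppose first that $\sigma_e(U)\subseteq\{\re z>0\}$. Then $\re U$ is a compact perturbation of a positive invertible operator. Hence $A$ is a compact perturbation of an operator with positive invertible real part. Such an operator is invertible, so $a=b$.

If only $\sigma_e(U)\subseteq\{\re z\ge0\}$, the previous case applies to the unitaries $(U+tI)(I+tU)^{-1}$ for $0<t<1$. Indeed, $\re\big((z+t)(1+t\bar z)\big)=(1+t^2)\re z+2t$ for $z\in\bbT$. Letting $t\to0$ and using Proposition~\ref{prop:basic}(c), we see that $U$ has the property. Other half-circles are handled by rotation.

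Conversely, suppose that $\sigma_e(U)$ lies in no closed half-circle. Then $0$ is interior to the convex hull of a finite set $F\subseteq\sigma_e(U)$. So there are real numbers $c_\zeta>0$, $u_\zeta$ and $v_\zeta$, for $\zeta\in F$, with
\[
\sum c_\zeta=1,\quad\sum u_\zeta=\sum v_\zeta=0,\quad\sum\zeta c_\zeta=0,\quad\sum\zeta u_\zeta=1,\quad\sum\zeta v_\zeta=i .
\]
Let $S$ be an isometry on $\cH$ with $\dim\ker S^*=\infty$. For small $\eps\in(0,1)$, the operators
\[
R_\zeta=c_\zeta I+\eps u_\zeta\re S+\eps v_\zeta\im S
\]
are positive. Moreover, $\sum R_\zeta=I$ and $\sum\zeta R_\zeta=\eps S$. Thus $Vh=(R_\zeta^{1/2}h)_{\zeta\in F}$ defines an isometry, and the unitary $D=\bigoplus_{\zeta\in F}\zeta I$ satisfies $V^*DV=\eps S$.

Relative to the projection $VV^*$, the corners of $D$ satisfy $C^*C=(1-\eps^2)I$ and $BB^*\simeq I-\eps^2SS^*$. The last operator is the identity on an infinite-dimensional subspace. Hence
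\[
\nJ{C}=\sqrt{1-\eps^2}\,\nJ{I}<\nJ{I}\le\nJ{B}.
\]
By Lemma~\ref{lem:transfer}, $U$ does not have property \CNJ.
\end{proof}

For the operator norm, part (c) is \cite[Corollary 4.12]{LMMR}, and the idea of dilating a small multiple of an isometry comes from that paper.

\begin{thm}\label{thm:main}
Let $\dim\cH=\infty$, and let $\nJ{\cdot}$ be any unitarily invariant norm other than $\|\cdot\|_2$. Then $T\in\cB(\cH)$ has property \CNJ{} if and only if one of the following holds, for some $\lambda,\mu\in\bbC$.
\begin{enumerate}
\item[(i)] $T=\lambda I+\mu L$, where $L$ is hermitian.
\item[(ii)] $T=\lambda I+\mu U$, where $U$ is unitary and
\begin{itemize}
\item $U$ is reductive, if $\cJ=\cC_1$;
\item $\sigma(U)\ne\bbT$, if $\cC_1\ne\cJ\ne\cB(\ell^2)$;
\item $\sigma_e(U)$ lies in a closed half-circle, if $\cJ=\cB(\ell^2)$.
\end{itemize}
\item[(iii)] $T$ is normal, $r=\rank(T-\lambda I)$ satisfies $3\le r<\infty$, and the norm is determinantal on $\bbM_r$.
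\end{enumerate}
Case \textup{(iii)} does not arise unless the norm is Euclidean on $\bbM_2$. In particular, it does not arise for $\|\cdot\|_p$ with $p\ne2$.
\end{thm}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:basic}(a), Theorem~\ref{thm:unitary} and Proposition~\ref{prop:finrank}(a). The final assertions follow from \S\ref{euclid}.

Let $T$ have the property, so that it is normal. If $\sigma(T)$ is circlinear, then (i) or (ii) holds, by Theorem~\ref{thm:unitary}. Otherwise, fix four points $\lambda_1,\lambda_2,\mu_1,\mu_2$ of $\sigma(T)$ that are not circlinear. If some $T-\lambda I$ has finite rank, that rank is at least $3$, and Proposition~\ref{prop:finrank}(b) gives (iii).

In the remaining case, either $\sigma(T)$ is infinite or $T$ has two distinct eigenvalues of infinite multiplicity. Let $k\ge2$. For $3\le i\le k$, choose $\lambda_i,\mu_i$ to be further distinct points of $\sigma(T)$ in the first case, and to be those two eigenvalues in the second. By Lemma~\ref{lem:transfer}, $\diag(\lambda_i)\oplus\diag(\mu_i)$ has property \CNJ. By Lemma~\ref{lem:euclid}, the norm is Euclidean on $\bbM_k$. As $k$ is arbitrary, \S\ref{norms} shows that $\nJ{\cdot}=\|\cdot\|_2$, contrary to hypothesis.
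\end{proof}

\section{The infinite-dimensional setting -- property (CR)}

\subsection{}
We still assume that $\dim\cH=\infty$. The number $m(U)$ of \S\ref{notation} measures exactly how far a unitary is from having property (CR).

\begin{thm}\label{thm:gap}
Let $U$ be unitary and $m=m(U)$. For every projection $P$, the ranks $j=\rank PUP^\perp$ and $k=\rank P^\perp UP$ satisfy
\begin{equation}\label{eq:gap}
j\le k+m\quad\text{and}\quad k\le j+m .
\end{equation}
If $m\ge1$, then every pair $(j,k)\in\{0,1,\dots,\infty\}^2$ satisfying \eqref{eq:gap} occurs for some $P$.
\end{thm}

\begin{proof}
If both ranks are infinite, \eqref{eq:gap} is trivial. Otherwise Proposition~\ref{prop:trace} applies. By \eqref{eq:ab}, $j=b+\rank R$ and $k=a+\rank R$, and \eqref{eq:gap} follows.

For the second assertion, we may assume that $j\ge k$, since $P$ and $P^\perp$ can be interchanged. Consider the corners of $W$ relative to the closed span of $\{e_n:n\in E\}$. The set $E=\{-2i:1\le i\le k\}$, where $i$ runs through integers, gives the ranks $(k,k)$. This settles the case $j=k$. Adding all $n\ge0$ to $E$ gives $(k+1,k)$, and the set $\{n\ge0\}$ alone gives $(1,0)$. If $j>k$, use the former on one copy of $W$ in $U$ and the latter on $j-k-1$ further copies. In each case, take $P=0$ on the rest of the space.
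\end{proof}

\begin{thm}\label{thm:CR}
Let $T\in\cB(\cH)$ and $0<p\le1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $T$ has property \textup{(CR)}.
\item[(b)] $\|PTP^\perp\|_p=\|P^\perp TP\|_p$ for every projection $P$.
\item[(c)] $T=\lambda I+\mu X$, where $\lambda,\mu\in\bbC$ and $X$ is hermitian or a reductive unitary.
\end{enumerate}
\end{thm}

\begin{proof}
That (a) implies (c) is \cite[Theorem 5.8]{LMMR}.

Assume (c). The hermitian case is clear, so let $X$ be a reductive unitary. If one of its corners has finite rank or lies in $\cC_p$, then that corner is of trace class, and $a=b$ by Proposition~\ref{prop:trace}. Hence (a) and (b) hold, by \eqref{eq:ab}.

Assume (b). As in Proposition~\ref{prop:basic}(b), $T$ is reductive and normal, so it is enough to show that $\sigma(T)$ is circlinear. The proof of Lemma~\ref{lem:transfer} for a sequence of four terms remains valid for $\|\cdot\|_p$, because $\|\cdot\|_p^p$ is subadditive and the error terms have rank at most four. Lemmas~\ref{lem:schur} and~\ref{lem:euclid} do not use the triangle inequality, only continuity, homogeneity, unitary invariance and the normalization on rank-one matrices. So four points of $\sigma(T)$ that are not circlinear would force $\|\cdot\|_p=\|\cdot\|_2$ on $\bbM_2$, which is false.
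\end{proof}

\section{The Hilbert--Schmidt norm}

\subsection{}\label{discs}
By Proposition~\ref{prop:basic}(d), the two corners of a normal matrix always have the same Hilbert--Schmidt norm. In infinite dimensions the obstruction turns out to be area. When both corners are Hilbert--Schmidt, the difference of their squared norms is, up to sign, the trace of the self-commutator of $PNP$. Voiculescu~\cite{V14} studied such compressions of a normal operator $N$ through their principal functions. The arguments below do not require that theory.

The Hilbert--Schmidt norm is lower semicontinuous in the strong operator topology. So if $N$ is normal and $(Q_\alpha)$ is a net of finite-rank projections converging strongly to $P$, Proposition~\ref{prop:basic}(d) gives
\begin{equation}\label{eq:fatou}
\|PNP^\perp\|_2\le\liminf_\alpha\|Q_\alpha^\perp NQ_\alpha\|_2 .
\end{equation}

For a closed disc $\Delta$ with centre $c$ and radius $r$, let $W_\Delta\simeq cI+rW$ be multiplication by $z$ on $L^2(\partial\Delta)$. Let $P_\Delta$ project onto the closure of the polynomials. Then
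\[
P_\Delta^\perp W_\Delta P_\Delta=0,\qquad\|P_\Delta W_\Delta P_\Delta^\perp\|_2^2=r^2=\area(\Delta)/\pi,
\]
and the restriction of $W_\Delta$ to the range of $P_\Delta$ is cyclic, with spectrum $\Delta$. By Vitali's covering theorem, a bounded open set can be filled, up to arbitrarily small area, by finitely many disjoint closed discs.

An operator is \textbf{$n$-cyclic} if there are $n$ vectors that lie in no proper closed invariant subspace.

\begin{lem}\label{lem:krylov}
Let $N$ be normal, and suppose that $A=PN|_{P\cH}$ is $n$-cyclic. Then
\[
\|PNP^\perp\|_2^2\le\|P^\perp NP\|_2^2+n\|A\|^2 .
\]
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be generating vectors, and let $Q_j$ project onto the span of $\{A^i\xi_l:i\le j,\ l\le n\}$. Then $Q_j\to P$ strongly, and $(P-Q_j)AQ_j$ has rank at most $n$. Therefore
\[
\|Q_j^\perp NQ_j\|_2^2=\|P^\perp NQ_j\|_2^2+\|(P-Q_j)AQ_j\|_2^2\le\|P^\perp NP\|_2^2+n\|A\|^2 .
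\]
Now apply \eqref{eq:fatou}.
\end{proof}

\begin{prop}\label{prop:suff}
Let $N$ be normal, and suppose that $\sigma(N)$ has area zero and connected complement. Then $\|PNP^\perp\|_2=\|P^\perp NP\|_2$ for every projection $P$.
\end{prop}

\begin{proof}
Put $C=P^\perp NP$. By the symmetry between $P$ and $P^\perp$, it suffices to prove that $\|PNP^\perp\|_2\le\|C\|_2$. We may assume that $C\in\cC_2$ and that $P$ has infinite rank.

The operator $N_0=N-C$ leaves $P\cH$ invariant and is a compact perturbation of $N$. By the analytic Fredholm theorem, $\sigma(N_0)$ has no accumulation point in the connected open set $\bbC\setminus\sigma(N)$. Hence the compact set $L=\sigma(N)\cup\sigma(N_0)$ has area zero and connected complement.

Fix an orthonormal basis of $P\cH$. Let $P_n$ project onto the closed $N_0$-invariant subspace generated by the first $n$ basis vectors. Then $P_n\to P$ strongly and $P_n^\perp NP_n=CP_n$. The operator $A_n=P_nN|_{P_n\cH}=N_0|_{P_n\cH}$ is $n$-cyclic. Since $\bbC\setminus L$ is connected, $\sigma(A_n)\subseteq L$.

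Take $R>\|N\|$ with $L\subseteq\{|z|<R\}$, and let $\eps>0$. Choose finitely many disjoint closed discs $\Delta_i$ in $\{|z|<R\}\setminus L$ whose radii satisfy $\sum r_i^2>R^2-\eps$. Put
\[
N'=N\oplus\bigoplus_iW_{\Delta_i}^{(n)},\qquad P'=P_n\oplus\bigoplus_iP_{\Delta_i}^{(n)} .
\]
The compression $A'$ of $N'$ to the range of $P'$ has norm at most $R$. It is a direct sum of $n$-cyclic operators whose spectra lie in the disjoint sets $L,\Delta_1,\Delta_2,\dots$. The union of these sets has connected complement. By Runge's theorem, the projection onto each summand is a norm limit of polynomials in $A'$. Adding the generators of the summands term by term, we see that $A'$ is $n$-cyclic.

Lemma~\ref{lem:krylov} now gives
\[
\|P_nNP_n^\perp\|_2^2+n\sum r_i^2\le\|C\|_2^2+nR^2 .
\]
Letting $\eps\to0$ yields $\|P_nNP_n^\perp\|_2\le\|C\|_2$. Finally, let $n\to\infty$ and use lower semicontinuity.
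\end{proof}

For the converse we must detect sets of positive area that have no interior. We use functions holomorphic \emph{outside} the set, as in the area theorem of univalent function theory. The advantage is that the larger corner then has rank one, so its norm survives a passage to the limit.

\begin{lem}\label{lem:exterior}
Let $G\subseteq\bbC$ be bounded, open and non-empty. There are a normal operator $M$ with $\sigma(M)\subseteq\partial G$ and a projection $P$ such that $\rank P^\perp MP\le1$ and
\[
\|PMP^\perp\|_2^2+\area(G)/\pi\le\|P^\perp MP\|^2 .
\]
\end{lem}

\begin{proof}
Let $\cR$ be the space of rational functions that vanish at $\infty$ and have all their poles in $G$. For $f\in\cR$, put $\rho(f)=\lim_{z\to\infty}zf(z)$. By the maximum principle, $|\rho(f)|\le\max_{\partial G}|zf(z)|$. The Hahn--Banach theorem gives a complex measure $\nu$ on $\partial G$ with $\rho(f)=\int f\,d\nu$ for all $f\in\cR$.

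Let $M$ be multiplication by $z$ on $L^2(|\nu|)$, and let $P$ project onto the closure of $\cR$. The functional $\rho$ is bounded on $\cR$ in the norm of $L^2(|\nu|)$; call its norm $\gamma$. Since $zf-\rho(f)\in\cR$, we have $P^\perp Mf=\rho(f)P^\perp1$. So $P^\perp MP$ has rank at most one, and its norm is $\gamma\|P^\perp1\|$.

Fix finitely many disjoint closed discs $\Delta_i\subseteq G$, and put
\[
G_0=G\setminus\bigcup_i\Delta_i,\qquad M'=M\oplus\bigoplus_iW_{\Delta_i},\qquad P'=P\oplus\bigoplus_iP_{\Delta_i}.
\]
For a rational function $f$ with poles only in $G_0$, let $\iota f=(f,f,\dots,f)$ be the corresponding vector in the space of $M'$. For a non-constant monic polynomial $q$ with zeros in $G_0$, let
\[
\cR_q=\{h/q:h\text{ a polynomial},\ \deg h<\deg q\},
\]
and let $Q_q$ project onto $\iota\cR_q$. Ordered by divisibility, the $Q_q$ form an increasing net of finite-rank subprojections of $P'$.

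This net converges strongly to $P'$. To see this, take $f\in\cR$ and polynomials $h_i$. Consider the function equal to $f$ near $(\bbC\cup\{\infty\})\setminus G$ and to $h_i$ near $\Delta_i$. By Runge's theorem, it is a uniform limit on $(\bbC\cup\{\infty\})\setminus G_0$ of rational functions with poles in $G_0$. After subtracting their values at $\infty$, which tend to $0$, we may take these functions in $\bigcup_q\cR_q$.

If $f\in\cR_q$, then $zf-\rho(f)\in\cR_q$, so $Q_q^\perp M'\iota f=\rho(f)\,Q_q^\perp\iota1$. Also $|\rho(f)|\le\gamma\|\iota f\|$. Hence
\[
\|Q_q^\perp M'Q_q\|_2\le\gamma\|Q_q^\perp\iota1\|\longrightarrow\gamma\|P'^\perp\iota1\|=\gamma\|P^\perp1\|=\|P^\perp MP\| .
\]
By \eqref{eq:fatou},
\[
\|PMP^\perp\|_2^2+\frac1\pi\sum_i\area(\Delta_i)=\|P'M'P'^\perp\|_2^2\le\|P^\perp MP\|^2 .
\]
Take the supremum over all choices of discs.
\end{proof}

\begin{prop}\label{prop:area}
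Let $K\subseteq\bbC$ be compact, with positive area. There are a normal operator $M$ on a separable space, with $\sigma(M)\subseteq\partial K$, and a projection $P$ such that $P^\perp MP$ has rank one and
\[
\|PMP^\perp\|_2^2+\area(K)/\pi\le\|P^\perp MP\|_2^2 .
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:exterior} to $G_j=\{z:\dist(z,K)<1/j\}$, obtaining $M_j$ and $P_j$. Let $M$ and $P$ be the operators that they induce on the Hilbert space ultraproduct along a free ultrafilter $\mathcal U$ on $\mathbb N$. Then $M$ is normal and $P$ is a projection. The function $g=\dist(\cdot,\partial K)$ satisfies $\|g(M_j)\|\le1/j$. So $g(M)=0$, that is, $\sigma(M)\subseteq\partial K$.

Write $P_j^\perp M_jP_j=\langle\cdot,u_j\rangle v_j$, with $(u_j)$ and $(v_j)$ bounded. Then $P^\perp MP=\langle\cdot,u\rangle v$, where $u$ and $v$ are the classes of these sequences. Consequently,
\[
\|P^\perp MP\|_2=\lim_{\mathcal U}\|P_j^\perp M_jP_j\| .
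\]
By the Gram--Schmidt process, any finite orthonormal family in the ultraproduct is represented by families that are orthonormal for $\mathcal U$-almost all $j$. Hence
\[
\|PMP^\perp\|_2\le\lim_{\mathcal U}\|P_jM_jP_j^\perp\|_2 .
\]
Since $\area(G_j)\ge\area(K)$, the required inequality follows. In particular, $u$ and $v$ are non-zero.

Finally, restrict to the smallest closed subspace that contains $u$ and $v$ and reduces both $M$ and $P$. This subspace is separable. The restriction preserves $\|P^\perp MP\|_2$ and does not increase $\|PMP^\perp\|_2$.
\end{proof}

\begin{thm}\label{thm:HS}
For $T\in\cB(\cH)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\|PTP^\perp\|_2=\|P^\perp TP\|_2$ for every projection $P$.
\item[(b)] $T$ is normal, $\sigma(T)$ has area zero, and $\bbC\setminus\sigma(T)$ is connected.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:suff} shows that (b) implies (a). Assume (a). Then $T$ is normal, and we may suppose that $\dim\cH=\infty$. Let $K$ be the union of $\sigma_e(T)$ and the bounded components of its complement, so that $\partial K\subseteq\sigma_e(T)$.

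Suppose that $\area(K)>0$, and take $M$ from Proposition~\ref{prop:area}. By Voiculescu's theorem (\S\ref{tools}), $M$ is a limit in $\|\cdot\|_2$ of diagonalizable normal operators with eigenvalues in $\sigma(M)\subseteq\sigma_e(T)$. Each of these satisfies (a), by Lemma~\ref{lem:transfer}. So $M$ satisfies (a), by Proposition~\ref{prop:basic}(c). This contradicts the choice of $M$.

Thus $\area(K)=0$. It follows that $\sigma_e(T)=K$ has area zero and connected complement. The rest of $\sigma(T)$ has no accumulation point outside $K$, so (b) holds.
\end{proof}

\end{document}
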